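\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Dual branes without symmetry:
The equations of state that share their dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

\begin{abstract}
Rippis found a line of pairs of polytropic equations of state for which
spherical shells in 4-d and 5-d vacuum spacetimes move in the same way.
I extend this to shells of any shape in any dimension $d+1\geq4$, and
determine all dual pairs. They fill a two-dimensional region with the known
line on its boundary, and each is realized by a local analytic solution with
no continuous symmetry. Only radiation and vacuum have a unique partner.
For this pair the flow is arbitrary, and there are inhomogeneous radiation
shells that expand forever and approach de Sitter curvature.
\end{abstract}

\section{Introduction}

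A thin layer of matter in general relativity can be treated as a $d$
dimensional timelike hypersurface, a shell or brane, along which two $d+1$
dimensional spacetimes are joined \cite{is}. With spherical symmetry its
history is given by a single function of time. Without symmetry the shell
is coupled to gravitational waves on both sides, and it is not obvious which
properties of the spherical problem survive.

Spherical domain walls were analysed in \cite{bgg}, and spherical fluid shells
in arbitrary dimension in \cite{ra}. Cosmological branes without $Z_{2}$
symmetry were considered in \cite{kr,ddpv}, and in \cite{ddpv} the asymmetry
was seen to give an early inflation-like period. Covariant equations for
asymmetric branes are derived in \cite{bcmu,ys}. Goldwirth and Katz \cite{gk}
stressed that two spacetimes cut along a common hypersurface can be assembled
in four ways.

Rippis \cite{rip} noticed that spherical shells of polytropic fluid,
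$p=\omega\rho$, have the same equation of motion for two values of $\omega$ if
$\omega_{1}+\omega_{2}=-\frac12$ for $d=3$, or
$\omega_{1}+\omega_{2}=-\frac23$ for $d=4$. In particular a radiation shell
moves like a domain wall. His argument compares powers of the radius. To my
knowledge it has not been carried beyond homogeneous and isotropic shells, and
it has not been asked whether the list of pairs is complete.

I shall identify this symmetry with the passage between two of the four
assemblages, which makes sense for every shell. The main new result is that,
for any $d\geq3$ and any cosmological constant, two polytropic fluids can be
dual in this sense if and only if
\begin{equation}\label{eq:main}
\omega_{1}+\omega_{2}+\frac{d-2}{d-1}
+(1+\omega_{1})(1+\omega_{2})\sinh^{2}\beta=0
\end{equation}
for some $\beta\geq0$. Here $\beta$ is the relative rapidity of the two fluids,
which vanishes in the spherical case. I then treat the pair radiation and vacuum
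in detail, and show that its exponential expansion does not depend on
homogeneity. The necessary conditions hold for all smooth solutions. The
existence results are for analytic fields, and give the bulk in a
neighbourhood of the shell.

\section{Equation of motion}\label{sec:eom}

Let $\mathcal{M}^{+}$ and $\mathcal{M}^{-}$ be $d+1$ dimensional solutions,
$d\geq3$, of
\begin{equation}\label{eq:efe}
G_{\mu\nu}=-\Lambda g_{\mu\nu}
\end{equation}
with the same $\Lambda$. Each is cut in two by a copy of a connected timelike
hypersurface $\Sigma$ with metric $g_{ij}$. We keep one half of each and join
them. Latin indices $i,j,\dots$ refer to $\Sigma$, and $\nabla$ and
$\mathcal{R}$ are the connection and curvature scalar of $g_{ij}$.

The unit normal points from the $-$ half to the $+$ half, and $K^{\pm}_{ij}$ is
minus its tangential covariant derivative. With
$P^{\pm}_{ij}=K^{\pm}_{ij}-K^{\pm}g_{ij}$, the Lanczos equation for the
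energy-momentum tensor of the shell is
\begin{equation}\label{eq:S}
\kappa^{2}S_{ij}=P^{+}_{ij}-P^{-}_{ij},
\end{equation}
where $\kappa^{2}$ is the gravitational coupling. For symmetric tensors we write
\begin{equation}
\langle A,B\rangle=A_{ij}B^{ij}-\frac{1}{d-1}A^{i}{}_{i}\,B^{j}{}_{j}.
\end{equation}
Then $\langle P,P\rangle=K_{ij}K^{ij}-K^{2}$, and the contracted Codazzi and
Gauss equations are
\begin{equation}\label{eq:con}
\nabla^{j}P^{\pm}_{ij}=0,\qquad
\langle P^{\pm},P^{\pm}\rangle=2\Lambda-\mathcal{R}.
\end{equation}

Now keep the other half of $\mathcal{M}^{+}$ instead. This reverses the sign of
$K^{+}_{ij}$ and gives a second shell, which I call the dual:
\begin{equation}\label{eq:St}
\kappa^{2}\tilde S_{ij}=-P^{+}_{ij}-P^{-}_{ij}.
\end{equation}
The two shells have the same intrinsic geometry and follow the same
trajectories in $\mathcal{M}^{\pm}$. The remaining assemblages give $-S_{ij}$
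and $-\tilde S_{ij}$.\footnote{When $K^{\pm}_{ij}$ have rank at least three,
the uncontracted Gauss equation determines each of them up to sign from
$g_{ij}$ and the tangential components of the bulk Riemann tensor
\cite{kn}. These four shells are then the only ones compatible with those
data.}

Inserting $P^{\pm}_{ij}=\frac{\kappa^{2}}{2}(\pm S_{ij}-\tilde S_{ij})$ and
taking sums and differences, we find that (\ref{eq:con}) is equivalent to
\begin{gather}
\nabla^{j}S_{ij}=0,\qquad \nabla^{j}\tilde S_{ij}=0,\label{eq:D1}\\
\langle S,\tilde S\rangle=0,\label{eq:D2}\\
\mathcal{R}=2\Lambda-\frac{\kappa^{4}}{4}
\Big(\langle S,S\rangle+\langle\tilde S,\tilde S\rangle\Big).\label{eq:D3}
\end{gather}
These are the known equations for the jump and the mean of the extrinsic
curvature \cite{is,bcmu}, written so that the symmetry
$S\leftrightarrow\tilde S$ is manifest. They are also unchanged if the sign of
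either tensor is reversed.

For the converse we use the following consequence of the
Cauchy--Kovalevskaya theorem and the Bianchi identity, see \cite{dr} and
section 2.3 of \cite{at}. If $g_{ij}$ and $K_{ij}$ are analytic and satisfy
(\ref{eq:con}), then near $\eta=0$ there is a unique analytic solution
$\dd\eta^{2}+g_{ij}(\eta,x)\dd x^{i}\dd x^{j}$ of (\ref{eq:efe}) that induces
these data on $\eta=0$. We apply this once to $P^{+}$ and once to $P^{-}$.
Thus, \emph{every analytic solution of (\ref{eq:D1})--(\ref{eq:D3}) defines a
dual pair of exact solutions of the field equations and junction conditions.}

\section{Spherically symmetric spacetimes}

Let us first see that this duality contains the symmetry of \cite{rip}. Take a
shell of radius $R(\tau)$, with $\tau$ its proper time, between static
spacetimes with metric functions
\begin{equation}
f_{\pm}=k-\frac{\mathcal{C}_{\pm}}{R^{d-2}}-\frac{2\Lambda R^{2}}{d(d-1)}.
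\end{equation}
Here $k=1$ for spheres, and $k=0,-1$ for the planar and hyperbolic cases. The
spatial eigenvalue of $K^{\pm}_{ij}$ is
$A_{\pm}=\zeta_{\pm}R^{-1}(f_{\pm}+\dot R^{2})^{1/2}$, where $\zeta_{\pm}$ are
signs. By (\ref{eq:S}) and (\ref{eq:St}) the densities of the two shells are
\begin{equation}
\kappa^{2}\rho_{1}=(d-1)(A_{+}-A_{-}),\qquad
\kappa^{2}\rho_{2}=-(d-1)(A_{+}+A_{-}).
\end{equation}
Their product and the sum of their squares give
\begin{gather}
\kappa^{4}\rho_{1}\rho_{2}=(d-1)^{2}(\mathcal{C}_{+}-\mathcal{C}_{-})R^{-d},
\label{eq:prod}\\
\dot R^{2}=\frac{\kappa^{4}R^{2}}{4(d-1)^{2}}(\rho_{1}^{2}+\rho_{2}^{2})
-\frac12(f_{+}+f_{-}).\label{eq:sph}
\end{gather}
Let $\mathcal{C}_{+}\neq\mathcal{C}_{-}$. If
$\rho_{1}=b_{1}R^{-(d-1)(1+\omega_{1})}$, then by (\ref{eq:prod}) $\rho_{2}$ has
the same form, with $\omega_{1}+\omega_{2}=-\frac{d-2}{d-1}$. For $d=3$,
$\kappa^{2}=8\pi$ and $\mathcal{C}_{+}-\mathcal{C}_{-}=2m$ we get
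$2\pi b_{2}=m/(4\pi b_{1})$. For $d=4$ and
$\mathcal{C}_{+}-\mathcal{C}_{-}=\mathcal{C}$ we get
$\kappa^{2}b_{2}/6=3\mathcal{C}/(2\kappa^{2}b_{1})$. These are exactly the two
interchanges found in \cite{rip}.

\section{Spacetimes without symmetry}\label{sec:gen}

From now on no symmetry is assumed. A polytropic shell has
\begin{equation}\label{eq:fluid}
S_{ij}=\rho\,(\gamma u_{i}u_{j}+\omega g_{ij}),\qquad \gamma=1+\omega,
\end{equation}
with $u$ a unit timelike vector, $\omega$ constant and $\rho\neq0$. Since the
signs of $S$ and $\tilde S$ are free we take $\rho>0$. From (\ref{eq:fluid}) we
have, for any symmetric tensor $B$,
\begin{equation}\label{eq:SB}
\langle S,B\rangle=\rho\Big(\gamma B_{ij}u^{i}u^{j}+\frac{B^{i}{}_{i}}{d-1}\Big).
\end{equation}
Let $\tilde\epsilon$ and $\tilde p$ be the energy density and mean pressure of
the dual shell in the rest frame of $u$, so that
$\tilde S^{i}{}_{i}=-\tilde\epsilon+(d-1)\tilde p$. Then (\ref{eq:D2}) says that
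\begin{equation}\label{eq:mean}
\tilde p=-\Big(\omega+\frac{d-2}{d-1}\Big)\tilde\epsilon.
\end{equation}
In this averaged form the relation of \cite{rip} holds for every fluid shell,
although the dual will in general have an energy flux and anisotropic stresses.

Suppose now that both shells are polytropic. We label them by $A=1,2$ and put
$u_{1}\cdot u_{2}=-\cosh\beta$. Then
$\tilde\epsilon=\rho_{2}(1+\gamma_{2}\sinh^{2}\beta)$ and
$\tilde S^{i}{}_{i}=\rho_{2}\big((d-1)\gamma_{2}-d\big)$, so that (\ref{eq:D2})
is equivalent to
\begin{equation}\label{eq:gam}
\gamma_{1}+\gamma_{2}+\gamma_{1}\gamma_{2}\sinh^{2}\beta=\frac{d}{d-1}.
\end{equation}
This is eq.~(\ref{eq:main}), which is therefore necessary. If
$\gamma_{1}\gamma_{2}\neq0$ it forces $\beta$ to be constant over the shell. If
$\gamma_{1}\gamma_{2}=0$ one shell is a domain wall, which has no preferred
velocity, and we may put $\beta=0$.

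To show that (\ref{eq:gam}) is sufficient we must solve (\ref{eq:D1}) and
(\ref{eq:D3}) for given $d$, $\Lambda$, $\omega_{A}$ and $\beta$. We shall find
solutions with no continuous symmetry. By this I mean that no nonzero local
vector field on $\Sigma$ preserves $g$, $S$ and $\tilde S$. To verify this it
is enough to construct from these tensors $d$ scalars with independent
gradients.

\subsection{Comoving fluids}\label{sec:com}

Let $\beta=0$, and let $\theta$ and $a_{i}$ be the expansion and acceleration of
the common velocity $u$. With a dot for the derivative along $u$,
eq.~(\ref{eq:D1}) becomes
\begin{equation}\label{eq:euler}
\dot\rho_{A}=-\gamma_{A}\theta\rho_{A},\qquad
\gamma_{A}\rho_{A}a_{i}=-\omega_{A}(\partial_{i}\rho_{A}+u_{i}\dot\rho_{A}).
\end{equation}
These equations are solved by
\begin{equation}\label{eq:comov}
\dd s^{2}_{\Sigma}=-N(x)^{2}\dd t^{2}+R(t)^{2}h_{ab}(t,x)\dd x^{a}\dd x^{b},
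\qquad \rho_{A}=b_{A}(x)R^{-(d-1)\gamma_{A}},
\end{equation}
with $u=N^{-1}\partial_{t}$, provided that $\partial_{t}\det h=0$ and that
$b_{A}^{\omega_{A}}N^{\gamma_{A}}$ is constant.

If $\gamma_{1}\gamma_{2}\neq0$ and $\omega_{1}\neq\omega_{2}$, this is the
general local solution wherever $\theta\neq0$. Indeed, as an equation for
1-forms (\ref{eq:euler}) gives
\begin{equation}
\frac{\omega_{A}}{\gamma_{A}}\,\dd\ln\rho_{A}=\omega_{A}\theta u-a,\qquad A=1,2,
\end{equation}
so $\theta u$ and $a$ are separately gradients. Write
$\theta u=-(d-1)\,\dd\ln R$ and $a=\dd\ln N$. Then $u$ is hypersurface
orthogonal, so $\dd u=a\wedge u$ and $u=-N\dd t$ for some function $t$. It
follows that $R=R(t)$, and $a\cdot u=0$ gives $\dot N=0$. In comoving
coordinates $\theta=(d-1)\dot R/R$ means $\partial_{t}\det h=0$, and
(\ref{eq:euler}) gives the densities. Such a pair therefore cannot have
expansion and vorticity at the same point.

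We now solve (\ref{eq:D3}) for an arbitrary pair with $\beta=0$. In
(\ref{eq:comov}) take $N=b_{A}=1$, $R=e^{t}$ and
\begin{equation}
h=e^{2\psi}\dd x_{1}^{2}+e^{-2\psi}\dd x_{2}^{2}+\sum_{a=3}^{d-1}\dd x_{a}^{2},
\end{equation}
where $\psi$ depends on all $d$ coordinates. The curvature scalar is
\begin{equation}
\mathcal{R}=d(d-1)+2(\partial_{t}\psi)^{2}+e^{-2t}\mathcal{R}[h],
\end{equation}
and the only term in $\mathcal{R}[h]$ containing $\partial_{1}^{2}\psi$ is
$2e^{-2\psi}\partial_{1}^{2}\psi$. The right hand side of (\ref{eq:D3}) is a
known analytic function of $t$. Hence (\ref{eq:D3}) is of
Cauchy--Kovalevskaya form in $x_{1}$, and has a solution near the origin for
any analytic data on $x_{1}=0$. We choose
\begin{equation}
\psi=t+\sum_{a=2}^{d-1}t^{a}x_{a},\qquad \partial_{1}\psi=t
\qquad\mbox{at } x_{1}=0.
\end{equation}

At least one $\gamma_{A}$ is nonzero, so $t$ and $u$ are determined by the
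energy-momentum tensors. So is $\partial_{t}\psi$, which is positive near the
origin, because the squared shear of $u$ is $2(\partial_{t}\psi)^{2}$. At the
origin $\partial_{b}\partial_{t}^{\,a}\psi=a!\,\delta_{ab}$ for
$a,b=1,\dots,d-1$. The $d$ scalars
$t,\partial_{t}\psi,\dots,\partial_{t}^{\,d-1}\psi$ thus have independent
gradients, and there is no continuous symmetry.

\subsection{Tilted fluids}\label{sec:tilt}

Let $\beta>0$ and $\gamma_{1}\gamma_{2}\neq0$. Two different conserved flows
must now keep a fixed relative velocity. By (\ref{eq:gam}) they are not both
dust, so we may assume $\omega_{1}\neq0$. Define
\begin{equation}
\mu_{A}=\rho_{A}^{\,\omega_{A}/\gamma_{A}},\qquad
\nu_{A}=\rho_{A}^{\,1/\gamma_{A}}.
\end{equation}
We use the standard description of potential flow \cite{sch}. If the 1-form
$\mu u$ is closed and $\nabla_{i}(\nu u^{i})=0$, then (\ref{eq:fluid}) is
conserved, since
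\begin{equation}
\nabla^{j}S_{ij}=\gamma\nu u^{j}\nabla_{i}(\mu u_{j})+\omega\partial_{i}\rho
=-\gamma\nu\,\partial_{i}\mu+\omega\,\partial_{i}\rho=0.
\end{equation}

The idea is to use the two velocity potentials as coordinates. In coordinates
$(x^{1},\dots,x^{d-1},y)$ let the nonzero components of the inverse metric be
\begin{equation}\label{eq:inv}
g^{AB}=-\mu_{A}\mu_{B}C_{AB},\quad g^{Ay}=W^{A},\quad g^{yy}=1,\quad
g^{aa}=1\quad(3\leq a\leq d-1),
\end{equation}
where $C_{11}=C_{22}=1$ and $C_{12}=C_{21}=\cosh\beta$. Sums over $A$ and $B$
are always written out. For small $W^{A}$ the metric is Lorentzian. The 1-forms
$u_{A}=-\mu_{A}^{-1}\dd x^{A}$ are unit timelike, they satisfy
$u_{1}\cdot u_{2}=-\cosh\beta$, and $\mu_{A}u_{A}$ is closed.

We prescribe $\rho_{2}=1+\varepsilon\phi$, with $\phi$ an arbitrary analytic
function and $\varepsilon$ small. In place of $\rho_{1}$, $W^{1}$ and $W^{2}$ we
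use the unknowns
\begin{equation}
J=\sqrt{-\det g_{ij}},\qquad Y^{A}=J\nu_{A}\mu_{A}^{-1}W^{A}.
\end{equation}
At $W^{A}=0$ we have $J=(\mu_{1}\mu_{2}\sinh\beta)^{-1}$, so
$\partial J/\partial\rho_{1}\neq0$ because $\omega_{1}\neq0$. There we also have
$\partial Y^{A}/\partial\rho_{1}=0$, while $\partial Y^{A}/\partial W^{B}$ is
invertible. The change of unknowns is therefore analytic and invertible near
$\rho_{1}=1$, $W^{A}=0$.

The two equations $\nabla_{i}(\nu_{A}u_{A}^{i})=0$ become
\begin{equation}\label{eq:Y}
\partial_{y}Y^{A}=\sum_{B=1}^{2}\partial_{B}\big(J\nu_{A}\mu_{B}C_{AB}\big).
\end{equation}
Since $g^{yy}=1$, the vector $m^{i}=g^{iy}$ is a geodesic unit normal to the
surfaces of constant $y$. Let $q$ be their induced metric and
$L_{ij}=\nabla_{i}m_{j}$. Then
\begin{equation}
\mathcal{R}=\mathcal{R}[q]-2m^{i}\partial_{i}L-L^{2}-L_{ij}L^{ij},\qquad
L=J^{-1}\partial_{i}(Jm^{i}).
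\end{equation}
As $m^{y}=1$, the only second $y$ derivative in $\mathcal{R}$ is
$-2J^{-1}\partial_{y}^{2}J$. So (\ref{eq:D3}) can be solved for
$\partial_{y}^{2}J$. Together with the $y$ derivative of (\ref{eq:Y}) it forms a
second order Cauchy--Kovalevskaya system for $J$, $Y^{1}$ and $Y^{2}$.

On $y=0$ we take $J=1/\sinh\beta$, $\partial_{y}J=0$ and $Y^{A}=0$, with
$\partial_{y}Y^{A}$ given by (\ref{eq:Y}). Treating $\varepsilon$ as one more
independent variable, we obtain a solution near the origin that is jointly
analytic in the coordinates and in $\varepsilon$. Eq.~(\ref{eq:Y}) holds at
$y=0$ and its $y$ derivative holds everywhere, so it holds everywhere. We have
now satisfied (\ref{eq:D1})--(\ref{eq:D3}).

It remains to choose $\phi$. The solution at $\varepsilon=0$ does not depend on
it. Take analytic coordinates $(s,z_{1},\dots,z_{d-1})$, centred at the origin,
in which this solution has $u_{2}=\partial_{s}$, and put
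\begin{equation}
\phi=z_{1}+sz_{2}+\dots+s^{d-2}z_{d-1}+s^{d}.
\end{equation}
At the origin the gradients of
$\phi,\partial_{s}\phi,\dots,\partial_{s}^{\,d-1}\phi$ are nonzero multiples of
$\dd z_{1},\dots,\dd z_{d-1},\dd s$. By continuity the scalars
$(u_{2}^{i}\partial_{i})^{n}\rho_{2}$, $n=0,\dots,d-1$, have independent
gradients for small $\varepsilon\neq0$. There is then no continuous symmetry.

\subsection{The dual equations of state}

Eq.~(\ref{eq:gam}) and the two constructions prove the main result.

\medskip
\emph{Let $d\geq3$ and $\Lambda$ be given. A dual pair of polytropic shells with
equations of state $\omega_{1}$ and $\omega_{2}$ exists if and only if
(\ref{eq:main}) holds for some $\beta\geq0$. If neither shell is a domain wall,
$\beta$ is the relative rapidity of the fluids at every point. Every allowed
pair is realized by an analytic solution with no continuous symmetry.}
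\medskip

Solving for the partner we have
\begin{equation}\label{eq:partner}
1+\omega_{2}=\frac{\frac{1}{d-1}-\omega_{1}}{1+(1+\omega_{1})\sinh^{2}\beta}.
\end{equation}
Dust, for example, is dual to every $\omega_{2}$ in the range
$-1<\omega_{2}\leq-\frac{d-2}{d-1}$, and spherical shells show only the end
point. Two fluids with non-negative pressure are never dual. The right hand side
of (\ref{eq:partner}) is independent of $\beta$ only for
$\omega_{1}=\frac{1}{d-1}$ and $\omega_{1}=-1$. That is, radiation and vacuum are
the only polytropic fluids with a unique partner.

Some of the new pairs can be written in closed form. Take $d=3$, $\Lambda=0$, a
flat $\Sigma$ and constant tensors with
\begin{equation}
\omega_{1}=0,\qquad \omega_{2}=-\tfrac34,\qquad \sinh\beta=1,\qquad
\rho_{1}=\sqrt2\,\rho_{2}.
\end{equation}
Then (\ref{eq:main}) holds, and so does (\ref{eq:D3}), because
$\langle S,S\rangle=\frac12\rho_{1}^{2}$ and
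$\langle\tilde S,\tilde S\rangle=-\rho_{2}^{2}$. The two bulks are the
generalized Kasner metrics
\begin{equation}
\dd s^{2}_{\pm}=\dd\eta^{2}+g_{ik}
\Big[(1-K^{\pm}\eta)^{2\mathbf{K}^{\pm}/K^{\pm}}\Big]^{k}{}_{j}\,
\dd x^{i}\dd x^{j},
\end{equation}
where $\mathbf{K}^{\pm}$ is the matrix of mixed components of the extrinsic
curvature. Its trace is
$K^{\pm}=\frac{\kappa^{2}}{4}(\pm\sqrt2-\frac52)\rho_{2}\neq0$.

\section{Radiation and vacuum branes}

A domain wall has $\tilde S_{ij}=-\sigma g_{ij}$, with $\sigma$ constant by
(\ref{eq:D1}). Then $\langle S,\tilde S\rangle=\sigma S^{i}{}_{i}/(d-1)$. Hence
\emph{the dual of any domain wall has a traceless energy-momentum tensor},
whatever the shape of the wall and whatever waves fall on it.

For the converse, let $S_{ij}$ be traceless and positive definite as a quadratic
form. This includes the radiation fluid, and any gas of massless particles with
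a continuous nonzero distribution function. At a given point $S_{ij}$ and
$g_{ij}$ can be diagonalized together. There is thus an orthonormal frame
$e_{0},e_{a}$ in which $S$ is diagonal, with pressures $p_{a}>0$ and density
$\sum_{a}p_{a}$. With the null vectors $l_{a}^{\pm}=e_{0}\pm e_{a}$,
eq.~(\ref{eq:D2}) reads
\begin{equation}
\sum_{a}p_{a}\Big(\tilde S(l_{a}^{+},l_{a}^{+})
+\tilde S(l_{a}^{-},l_{a}^{-})\Big)=0.
\end{equation}
Suppose that $\tilde S(l,l)$ does not change sign as $l$ runs over the null
vectors at the point. Then every term vanishes, so $\tilde S_{0a}=0$ and
$\tilde S_{aa}=-\tilde S_{00}$. For $l=e_{0}+(e_{a}\pm e_{b})/\sqrt2$ with
$a\neq b$ we now get $\tilde S(l,l)=\pm\tilde S_{ab}$, so $\tilde S_{ab}=0$.
Therefore $\tilde S_{ij}$ is proportional to $g_{ij}$, and we have shown the
following.

\medskip
\emph{If the dual of a radiation shell satisfies the null energy condition at
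each point, up to an overall sign, then it is a domain wall or it vanishes. In
particular this is so if the dual is a perfect fluid, with any equation of
state and any velocity.}
\medskip

Some condition on the dual is needed. For uniform radiation fluid on a flat
$\Sigma$, any constant traceless $\tilde S_{ij}$ with $\tilde S_{ij}u^{j}=0$
solves (\ref{eq:D1})--(\ref{eq:D3}) for a suitable $\Lambda$.

\subsection{Arbitrary radiation flows}

Unlike the pairs of section \ref{sec:com} with
$\gamma_{1}\gamma_{2}\neq0$ and $\omega_{1}\neq\omega_{2}$, radiation and vacuum
put no restriction on the flow. To see this we use the conformal method of
Lichnerowicz and York \cite{york}, whose use on timelike hypersurfaces is
discussed in \cite{at}.

Let $\hat g_{ij}$ be any analytic Lorentzian metric, and $\hat S_{ij}$ any
analytic symmetric tensor that is traceless and conserved with respect to it.
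Put
\begin{equation}\label{eq:conf}
g_{ij}=\Omega^{-2}\hat g_{ij},\qquad S_{ij}=\Omega^{d-2}\hat S_{ij},\qquad
\tilde S_{ij}=-\sigma g_{ij}.
\end{equation}
Conservation of a traceless tensor is invariant under this rescaling, so
(\ref{eq:D1}) and (\ref{eq:D2}) hold for every $\Omega>0$. Since
$\langle\tilde S,\tilde S\rangle=-\sigma^{2}d/(d-1)$, eq.~(\ref{eq:D3}) becomes
\begin{equation}\label{eq:wave}
2(d-1)\,\Omega\hat\Box\Omega-d(d-1)(\hat\nabla\Omega)^{2}
+\hat{\mathcal{R}}\,\Omega^{2}+\frac{\kappa^{4}}{4}\,\Omega^{2d}\hat S_{ij}\hat S^{ij}
=d(d-1)\,\alpha,
\end{equation}
where indices are raised with $\hat g$ and
\begin{equation}\label{eq:alpha}
\alpha=\Big(\frac{\kappa^{2}\sigma}{2(d-1)}\Big)^{2}+\frac{2\Lambda}{d(d-1)}.
\end{equation}

This wave equation replaces (\ref{eq:sph}). It has a local analytic solution for
any analytic Cauchy data with $\Omega>0$ on a spacelike hypersurface. Under
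(\ref{eq:conf}) a radiation fluid keeps its flow lines and acquires the density
$\Omega^{d}\hat\rho$. For $d=4$ a Maxwell field remains a Maxwell field. Thus,
\emph{every analytic radiation flow, in every analytic conformal geometry,
occurs locally on a self-gravitating shell that moves exactly as a domain wall
of prescribed tension.}

\subsection{Late time expansion}\label{sec:late}

In the spacetime containing the radiation, $\sigma$ is not a vacuum energy. It
is a constant of the embedding. We now show that it acts as a cosmological
constant also on inhomogeneous shells.

Assume $\alpha=H^{2}$ with $H>0$, which is automatic for $\Lambda\geq0$ and
$\sigma\neq0$. Let $\mathcal{I}$ be any compact analytic spacelike hypersurface
of a time-oriented $\hat g$. We look for a solution of (\ref{eq:wave}) that
vanishes on $\mathcal{I}$. The method is that used for blow-up surfaces of wave
equations \cite{kl}, and the expansion is like that of the singular Yamabe
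problem \cite{acf}.

In Gaussian coordinates $\hat g=-\dd t^{2}+h_{ab}(t,x)\dd x^{a}\dd x^{b}$, with
$t>0$ to the past of $\mathcal{I}$. Let $\Delta$ be the Laplacian of $h$,
$\vartheta=\partial_{t}\ln\sqrt{\det h}$ and $D=t\partial_{t}$. Inserting
$\Omega=Ht(1+v)$ in (\ref{eq:wave}) and dividing by $2(d-1)H^{2}(1+v)$ we get
\begin{equation}\label{eq:v}
(D+1)(D-d)v=t^{2}\Delta v
+\frac{d}{2}\,\frac{(Dv)^{2}-v^{2}-t^{2}h^{ab}\partial_{a}v\,\partial_{b}v}{1+v}+tQ,
\end{equation}
where
\begin{equation}
Q=-\vartheta(1+v+Dv)+\frac{t\hat{\mathcal{R}}(1+v)}{2(d-1)}
+\frac{\kappa^{4}H^{2d-2}}{8(d-1)}\big(t(1+v)\big)^{2d-1}\hat S_{ij}\hat S^{ij}.
\end{equation}

We first construct an approximate solution
\begin{equation}\label{eq:vbar}
\bar v=\sum_{n=1}^{d}v_{n}(x)\,t^{n}+w(x)\,t^{d}\ln t.
\end{equation}
For $n\leq d$ the coefficient of $t^{n}$ on the right of (\ref{eq:v}) involves
only $v_{1},\dots,v_{n-1}$. On the left it is $(n+1)(n-d)v_{n}$ for $n<d$, and
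$(d+1)w$ for $n=d$. This determines $v_{1},\dots,v_{d-1}$ and $w$ as analytic
functions on $\mathcal{I}$, and leaves the analytic function $v_{d}$ free. The
error in (\ref{eq:v}) is then $O(t^{d+1}\ln t)$, uniformly for $x$ in a complex
neighbourhood.

Next put $v=\bar v+t^{d+1/2}z$ and $U=(z,\,Dz,\,t\partial_{a}z)$. The middle
term on the right of (\ref{eq:v}) is quadratic in quantities of order $t$. The
other two terms have an explicit factor $t$ when expressed through $v$, $Dv$,
$t\partial_{a}v$ and their first spatial derivatives. The correction $z$
therefore changes the right hand side by $t^{d+1/2}\,O(t)$, and we obtain
\begin{equation}\label{eq:z}
\big(D+d+\tfrac32\big)\big(D+\tfrac12\big)z=t^{1/4}F(t,x,U,\partial_{x}U).
\end{equation}
Here $F$ is continuous for $t\geq0$ and analytic in its other arguments. Adding
the equation $D(t\partial_{a}z)=t\partial_{a}(z+Dz)$ gives a first order system
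\begin{equation}\label{eq:fuchs}
DU+MU=t^{1/4}\mathcal{F}(t,x,U,\partial_{x}U),
\end{equation}
where $M$ is a constant diagonalizable matrix with eigenvalues $\frac12$,
$d+\frac32$ and $0$.

We use Theorem 3 of Kichenassamy and Rendall \cite{kire}. It states that a
system $s\,\partial_{s}U+MU=s\mathcal{F}$, with $\mathcal{F}$ continuous in $s$
and analytic in $x$, $U$ and $\partial_{x}U$, and with $\xi^{M}$ bounded for
$0<\xi<1$, has exactly one local solution that is analytic in $x$, continuous in
$s$ and tends to zero with $s$. It applies to (\ref{eq:fuchs}) with $s=t^{1/4}$.

The last components of $U$ do equal $t\partial_{a}z$, since the difference is
independent of $t$ and tends to zero. By uniqueness the local solutions combine
to a solution of (\ref{eq:wave}) on a slab $0<t<t_{0}$ over $\mathcal{I}$. It
has analytic Cauchy data on each slice, so it is analytic for $t>0$. By section
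\ref{sec:eom} it defines a dual pair on the whole slab.

Let us look at the geometry. The functions $z$, $Dz$, $D^{2}z$ and their spatial
derivatives are bounded, by (\ref{eq:z}) and the Cauchy estimates. Hence
$\Omega$ has bounded second derivatives and
$(\hat\nabla\Omega)^{2}=-H^{2}+O(t)$. The conformal transformation of the
Riemann tensor of the shell then gives
\begin{equation}\label{eq:ds}
\mathcal{R}^{ij}{}_{kl}=H^{2}\big(\delta^{i}_{k}\delta^{j}_{l}
-\delta^{i}_{l}\delta^{j}_{k}\big)+O(t),\qquad S^{i}{}_{j}=O(t^{d}).
\end{equation}
Along the curves of constant $x$, $t$ decays as $e^{-H\tau}$ in proper time.

The future unit normal of the slices is $e=-\Omega\partial_{t}$. In an
orthonormal frame adapted to it,
$\nabla_{i}e_{j}=H(g_{ij}+e_{i}e_{j})+O(t)$. Consider a future directed geodesic
with tangent $V$ and $V\cdot V=-\delta$, where $\delta=0$ or $1$, and let
$E=-V\cdot e$. With a prime for the affine derivative,
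\begin{equation}
E'=-H(E^{2}-\delta)+O(t)E^{2},\qquad (\ln t)'=-E\,\Omega/t.
\end{equation}
For small $t_{0}$ the first equation shows that $E$ stays bounded to the future.
The second then shows that $t$ cannot reach zero at a finite affine parameter.
Since $\mathcal{I}$ is compact, the geodesic is future complete. We conclude:

\medskip
\emph{Let $\alpha>0$. For any analytic $\hat g$ and $\hat S$ as above, and any
compact analytic spacelike $\mathcal{I}$, there is a family of shells
(\ref{eq:conf}), labelled by a free analytic function $v_{d}$, that have
$\mathcal{I}$ as future infinity. Their timelike and null geodesics are future
complete, and their curvature tends to that of de Sitter space with Hubble rate
$\sqrt\alpha$.}
\medskip

For a fluid we may prescribe any analytic positive density and any analytic
velocity on $\mathcal{I}$, and obtain $\hat S$ from the Euler equations of
$\hat g$. The inhomogeneity and the vorticity need not be small.

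\subsection{Shells with an empty interior}

Finally, let a radiation fluid be dual to a domain wall, and suppose that one of
$\mathcal{M}^{\pm}$ has constant curvature, e.g.\ a Minkowski interior. On that
side $K_{ij}=\lambda g_{ij}+\chi u_{i}u_{j}$, with
\begin{equation}
\lambda=\frac{\kappa^{2}(\pm\rho-\sigma)}{2(d-1)},\qquad
\chi=\pm\frac{d\,\kappa^{2}\rho}{2(d-1)}\neq0,
\end{equation}
and the full Codazzi equation says that $\nabla_{k}K_{ij}$ is totally symmetric.
We argue as for rotation hypersurfaces \cite{dcd}. For $X,Y,Z$ orthogonal to
$u$,
\begin{gather}
(\nabla_{X}K)(Y,Z)=X(\lambda)\,Y\cdot Z,\label{eq:c1}\\
(\nabla_{X}K)(u,Y)=-\chi\,Y\cdot\nabla_{X}u,\qquad
(\nabla_{u}K)(X,Y)=\dot\lambda\,X\cdot Y.\label{eq:c2}
\end{gather}
Since $d\geq3$ we can take $Y=Z\neq0$ orthogonal to $X$ in (\ref{eq:c1}), and
symmetry in $X$ and $Y$ gives $X(\lambda)=0$. Hence $X(\rho)=0$, and
(\ref{eq:euler}) gives $a=0$. From (\ref{eq:c2}),
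$\nabla_{X}u=-(\dot\lambda/\chi)X$.

So locally $u=-\dd\tau$, the functions $\lambda$ and $\chi$ depend only on
$\tau$, and the metric is $-\dd\tau^{2}+R(\tau)^{2}h$ with $h$ independent of
$\tau$. By the Gauss equation every sectional curvature $k$ of $h$ satisfies
\begin{equation}
\frac{\dot R^{2}+k}{R^{2}}=\frac{2\Lambda}{d(d-1)}+\lambda^{2}.
\end{equation}
Therefore $k$ is constant, and with $\rho\propto R^{-d}$ this is
eq.~(\ref{eq:sph}). Thus, \emph{if one side has constant curvature, a radiation
fluid shell dual to a domain wall is locally homogeneous and isotropic}, like the
shells of \cite{rip}. The inhomogeneous fluid shells found above have Weyl
curvature on both sides.

\section{Conclusions}

We have studied singular shells of arbitrary shape in $d+1$ dimensional vacuum
spacetimes. The symmetry found in \cite{rip} comes from replacing one side of
the shell by its complement, eq.~(\ref{eq:St}). In the averaged form
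(\ref{eq:mean}) it holds for every fluid shell. The polytropic fluids that can
be dual are exactly those in eq.~(\ref{eq:main}). They form a two-parameter
family, and every member occurs without continuous symmetry.

Radiation and vacuum are exceptional. Every domain wall has a traceless dual,
and a nonzero dual of radiation that obeys the null energy condition is a domain
wall. The pair is governed by the single wave equation (\ref{eq:wave}), with
arbitrary conformal geometry and radiation flow. It includes future complete
inhomogeneous shells that approach de Sitter curvature, eq.~(\ref{eq:ds}), even
for $\Lambda=0$.

The existence proofs use analytic data and construct the bulk only near the
shell. In section \ref{sec:late} this neighbourhood may become thinner at late
times. I have not shown that these bulks have regular or asymptotically flat
extensions, or that the solutions are stable. Nor is the dual of a general fluid
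shell a perfect fluid: this is a condition on the bulk gravitational field, and
eq.~(\ref{eq:main}) says when it can be met by two polytropic fluids.

\end{document}
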